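\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\ddeg}{ddeg}
\DeclareMathOperator{\udeg}{udeg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sum}{sum}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\up}{^{\mathrm{up}}}
\newcommand{\down}{^{\mathrm{down}}}
\newcommand{\md}{^{\mathrm{mid}}}
\newcommand{\lft}{^{\mathrm{left}}}
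\newcommand{\rgt}{^{\mathrm{right}}}
\newcommand{\PL}{^{\mathrm{PL}}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Invariance of rowmotion for cross Tamari lattices]{Invariance of combinatorial, piecewise-linear, and birational rowmotion for cross Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that permuting the rows and columns of a moon polyomino does not change the dynamics of rowmotion on its cross Tamari lattice. This holds at the combinatorial, piecewise-linear, and birational levels, and it settles conjectures of Adenbaum et al., who treated combinatorial rowmotion for stack polyominoes. It follows that piecewise-linear rowmotion of the Tamari lattice has finite order, as conjectured by Williams. We also prove the conjectured down-degree homomesy for all rational Tamari lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

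\emph{Rowmotion} began as a permutation of the order ideals of a finite poset \cite{BS,CF,SW}, and it has since been generalized in two directions. One replaces the lattice of order ideals by a semidistributive or trim lattice \cite{Barnard,TWslow}. The other replaces order ideals by points of a polytope, or by positive real labelings, and leads to \emph{piecewise-linear} and \emph{birational} rowmotion \cite{EP,JR}. A construction of Williams, described in \cite[\S6.5]{ABC}, combines the two directions.

Lattices that look quite different can have the same rowmotion dynamics. Distributive examples come from posets with isomorphic comparability graphs \cite{Hopkins} and from rectangles and trapezoids \cite{DWYZ,JLtrap}. The Stanley and Tamari lattices form a pair in which only one member is distributive \cite{AST,Barnard}. Recently, Adenbaum, Barnard, Ceballos, Chenevi\`ere, Defant, Hopkins, M\"uller, Rubey, and Striker \cite[Theorem~1.1]{ABC} showed that, for a fixed path $\nu$, the alt $\nu$-Tamari lattices of \cite{CC} all have the same rowmotion orbit structure and the same orbit sums of the down-degree statistic $\ddeg$. Hooks and two-row shapes were treated independently in \cite{EHL}.

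Von Bell and Ceballos \cite{vBC} attach a \emph{cross Tamari lattice} $\Tam(M)$ to every moon polyomino $M$, and the alt $\nu$-Tamari lattices are the case of stack polyominoes. Call two moon polyominoes \emph{equivalent} if they differ by permutations of rows and columns. Adenbaum et al.\ conjectured that their theorem extends to equivalent moon polyominoes \cite[Conjecture~6.1]{ABC} and to piecewise-linear rowmotion \cite[Conjecture~6.8]{ABC}. They also suggested that both extensions hold at once, and even birationally. We prove this strongest form. Below, $\rho_M\PL$ is piecewise-linear rowmotion of $\Tam(M)$, which acts on a polytope $\cP_M\subseteq\RR^M$, and $\rho_M$ is birational rowmotion. We write $\Sum(x)$ for the sum of the coordinates of $x$.

\begin{theorem}\label{thm:main}
Let $M_1$ and $M_2$ be equivalent moon polyominoes.
\begin{enumerate}
\item There is a bijection $\Phi\colon\Tam(M_1)\to\Tam(M_2)$ such that $\Phi\circ\Row=\Row\circ\,\Phi$ and $\sum_{T\in O}\ddeg(T)=\sum_{T\in O}\ddeg(\Phi(T))$ for every rowmotion orbit $O$.
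\item There is a piecewise-linear homeomorphism $\Phi\colon\cP_{M_1}\to\cP_{M_2}$ with $\Phi\circ\rho_{M_1}\PL=\rho_{M_2}\PL\circ\Phi$. For every $k\ge1$ it restricts to a bijection between the points with coordinates in $\frac1k\ZZ$. Moreover,
\[\sum_{i=0}^{r-1}\Sum\bigl((\rho_{M_1}\PL)^i(x)\bigr)-\sum_{i=0}^{r-1}\Sum\bigl((\rho_{M_2}\PL)^i(\Phi(x))\bigr)\]
is bounded uniformly in $r$ and $x$.
\item There is a bijection $\Phi\colon\RR_{>0}^{M_1}\to\RR_{>0}^{M_2}$ with $\Phi\circ\rho_{M_1}=\rho_{M_2}\circ\Phi$ such that $\Phi$ and $\Phi^{-1}$ are given by subtraction-free rational functions.
\end{enumerate}
\end{theorem}

The statements about statistics hold for each row and each column separately (Proposition~\ref{prop:stats}). The conjugacy in (3) also survives when the labels are matrices that need not commute (Theorem~\ref{thm:matrix}).

The map $\Phi$ is built from simple steps. Each step takes a band formed by the longest rows of the polyomino and applies the rowmotion of that band, \emph{as though the other rows were absent}. It then slides the other rows one unit sideways. The work lies in showing that such a step intertwines rowmotion.

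Theorem~\ref{thm:main} implies Williams's conjecture that piecewise-linear rowmotion of the Tamari lattice has finite order (Corollary~\ref{cor:order}). Together with a separate counting argument, it also gives the following result. This proves \cite[Conjecture~5.3]{ABC}, which extends a conjecture of Defant and Lin \cite[Conjecture~5.16]{DL}. The case $b\equiv1\pmod a$ was known \cite{CHHM,DL,ABC}.

\begin{theorem}\label{thm:homomesy}
Let $1<a<b$ be coprime, and let $M$ be a moon polyomino equivalent to the partition shape above the lowest $(a,b)$-rational Dyck path. Then $\ddeg$ has average $\frac{(a-1)(b-1)}{a+b-1}$ on every rowmotion orbit of $\Tam(M)$.
\end{theorem}

Section~\ref{sec:background} fixes definitions and describes the earlier work on which we draw. Section~\ref{sec:cross} expresses rowmotion on $\Tam(M)$ in terms of the boxes of $M$. Section~\ref{sec:phi} proves Theorem~\ref{thm:main}, and Section~\ref{sec:rational} contains the results on rational Tamari lattices. Section~\ref{sec:future} lists two open questions.

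\begin{remark}\label{rem:limits}
Conjecture~6.8 of \cite{ABC} is phrased as an equality between the limiting averages of $\Sum$ along the orbits of $x$ and $\Phi(x)$. By Theorem~\ref{thm:main}(2), if either limit exists then both do, and they agree. They exist at all rational points, whose orbits are finite. We do not prove that they exist at every point.
\end{remark}

\section{Lattices and rowmotion}\label{sec:background}

\subsection{Definitions}

All lattices are finite, and $[n]=\{1,\dots,n\}$. We recall the following from \cite{Barnard}. In a semidistributive lattice $L$, each cover $x\lessdot y$ has a \emph{canonical label}, namely the least $z$ with $x\vee z=y$. The labels that occur are exactly the join-irreducible elements. Let $\cD(x)$ and $\cU(x)$ be the sets of labels of the covers directly below and directly above $x$. Their sizes are the \emph{down-degree} $\ddeg(x)$ and the \emph{up-degree} $\udeg(x)$. \emph{Rowmotion} is the bijection $\Row\colon L\to L$ determined by
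\[\cD(\Row(x))=\cU(x).\]
The undirected \emph{Galois graph} of $L$ has the join-irreducibles as vertices, and two of them are adjacent if no set $\cD(x)$ contains both. A semidistributive lattice is \emph{extremal} if it has a chain whose length is the number of join-irreducibles.

Let $G$ be a finite graph. The polytope $\cP_G$ consists of the nonnegative vertex labelings $x$ whose sum over each clique is at most $1$. Fix a parameter $c>0$, and write $x^C=\prod_{u\in C}x_u$. The \emph{piecewise-linear toggle} and the \emph{birational toggle} at a vertex $v$ change only the label of $v$, by the respective rules
\begin{equation}\label{eq:toggle}
x_v\longmapsto 1-\max_{C\ni v}\sum_{u\in C}x_u,
\qquad\qquad
x_v\longmapsto c\Bigl(\sum_{C\ni v}x^C\Bigr)^{-1}.
\end{equation}
Here $C$ runs over the maximal cliques containing $v$. Toggles are involutions, and toggles at nonadjacent vertices commute. The piecewise-linear toggle acts on all real labelings and preserves $\cP_G$. The lattice points of $\cP_G$ are the indicator functions of independent sets. On these, the toggle removes $v$ if it is present, and otherwise adds $v$ if no neighbor of $v$ is present.

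If $L$ is semidistributive and extremal, its \emph{piecewise-linear} and \emph{birational rowmotion} toggle every vertex of the Galois graph once, in the order in which the labels appear going up a longest chain. (Going down the chain gives the inverse map, which makes no difference to our results.)

The first rule in \eqref{eq:toggle} is the \emph{tropicalization} of the second: it is obtained by replacing $(+,\times,/,c)$ with $(\max,+,-,1)$. We use the standard fact that an identity between subtraction-free rational expressions remains true after tropicalization; see \cite{EP}.

\subsection{History}

Rubey \cite{Rubey} connected equivalent moon polyominoes by moving one row or column at a time, and he used RSK and promotion to construct bijections between their fillings. Johnson and Liu \cite{JLmoon} lifted these bijections to the piecewise-linear and birational levels. We use the same moves on shapes, but our maps on labelings are necessarily different (Example~\ref{ex:plus}). A main tool of Johnson and Liu is their \emph{chain shifting lemma} for rowmotion on a rectangle \cite[Lemma~4.1]{JLoct}. Our Lemma~\ref{lem:shift} generalizes the single-path case of that lemma. The encoding of path sums by bidiagonal matrices follows Noumi and Yamada \cite{NY}, and the construction in Lemma~\ref{lem:gauge} is modeled on the unipotent group actions behind geometric crystals \cite{BK}.

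On the lattice side, maximal orthogonal pairs and their relation to toggling independent sets come from Markowsky \cite{Markowsky} and Thomas and Williams \cite{TWslow,TWind}. For stack polyominoes, the labeling of covers by boxes and the resulting Galois graph were found by M\"uller \cite{Muller}. See \cite{BC} for canonical join complexes of general framing lattices. Our arguments in Section~\ref{sec:cross} imitate the factorization systems of \cite{RST} and the correspondence between torsion classes and support $\tau$-tilting modules \cite{AIR}, but they do not rely on either theory.

\section{Cross Tamari lattices}\label{sec:cross}

\subsection{Definition on trees}

A \emph{box} is a pair $v=(v_1,v_2)\in\ZZ^2$, drawn as a unit square in row $v_1$ and column $v_2$. Rows are numbered upward and columns rightward. We order boxes componentwise, so an interval $[w,v]$ is a rectangle. A finite nonempty set $M$ of boxes is a \emph{moon polyomino} if its rows $\{j:(i,j)\in M\}$ are nested intervals and so are its columns. We consider polyominoes up to translation. The definition has two immediate consequences.
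\begin{enumerate}
\item[(M1)] If $(i,j)$ and $(i',j')$ lie in $M$, then so does at least one of $(i,j')$ and $(i',j)$.
\item[(M2)] A rectangle whose corner boxes lie in $M$ is contained in $M$.
\end{enumerate}
Write $v\to w$ if $w\le v$ and $[w,v]\subseteq M$. In particular, $v\to v$ for all $v\in M$. Let $G_M$ be the graph on $M$ in which distinct boxes are adjacent if there is an arrow between them.

A \emph{point} of $M$ is a corner of one of its boxes. For a point $p$, let $p^+$ be the box with southwest corner $p$, and let $p^-=p^+-(1,1)$ be the box with northeast corner $p$. These boxes need not lie in $M$. Points $p$ and $q$, with $q$ strictly northeast of $p$, are \emph{incompatible} if the rectangle that they span lies in $M$; equivalently, $q^-\to p^+$. A \emph{tree} is a maximal set of pairwise compatible points. A \emph{rotation} passes from one tree to another by replacing a single point with a point strictly northeast of it. The \emph{cross Tamari lattice} $\Tam(M)$ is the set of trees, with the order generated by rotations. It is a semidistributive lattice \cite{vBC}.

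\subsection{Definition on closed sets}

For $Z\subseteq M$, let $Z^\perp$ be the set of boxes of $M$ that receive no arrow from $Z$, and let ${}^\perp Z$ be the set of those that send no arrow to $Z$. Call $X\subseteq M$ \emph{closed} if $X={}^\perp(X^\perp)$. The closed sets are the sets of the form ${}^\perp Z$, and they are stable under intersection. We order them by inclusion. For closed sets $X,X',\dots$ we always write $Y=X^\perp$, $Y'=(X')^\perp$, and so on. Note that $X\cap Y=\emptyset$. Turning $M$ by $180^\circ$ reverses the arrows and exchanges the roles of $X$ and $Y$. The word ``dually'' refers to this symmetry.

\begin{lemma}\label{lem:cover}
Let $X$ and $X'$ be closed. If $X'\not\subseteq X$, then $X'\cap Y\ne\emptyset$. If $X\lessdot X'$, then $X'\cap Y$ consists of a single box $z$, and
\[X=X'\cap{}^\perp\{z\},\qquad Y'=Y\cap\{z\}^\perp.\]
\end{lemma}

\begin{proof}
Take $v\in X'\setminus X$ and $w\in Y$ with $v\to w$. Among the rows of $M$ that meet $[w,v]$ choose a shortest one, and do the same for columns. Let $z$ be their common box. If $z\to y$, then $(z_1,y_2)$ and $(y_1,z_2)$ lie in $M$. By nestedness so do $(v_1,y_2)$ and $(y_1,v_2)$, whence $v\to y$. Thus $z\in X'$, and dually $z\in Y$.

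Now let $X\lessdot X'$ and $z\in X'\cap Y$. The closed set $X'\cap{}^\perp\{z\}$ contains $X$ but not $z$, so it equals $X$. The formula for $Y'$ is dual. Any $z'\in X'\cap Y$ lies in $X'\setminus X$ and in $Y\setminus Y'$. Hence $z'\to z\to z'$, so $z'=z$.
\end{proof}

\begin{proposition}\label{prop:iso}
The map
\[X\longmapsto T(X)=\{p: p^-\notin M\setminus X\text{ and }p^+\notin M\setminus Y\}\]
is an isomorphism from the lattice of closed sets to $\Tam(M)$.
\end{proposition}

\begin{proof}
For a set $T$ of points, let $T^\pm=\{p^\pm:p\in T\}\cap M$. The points of $T$ are pairwise compatible exactly when there is no arrow from $T^-$ to $T^+$. This holds for $T=T(X)$, since $T^-\subseteq X$ and $T^+\subseteq Y$. We claim that
\begin{equation}\label{eq:recover}
X={}^\perp(T^+),\qquad Y=(T^-)^\perp.
\end{equation}
By duality it suffices to show that each $v\in M\setminus X$ has an arrow to $T^+$. Choose a minimal $w\in Y$ with $v\to w$, and suppose that $w\notin T^+$. Then $w'=w-(1,1)$ lies in $M\setminus X$, so $w'\to y$ for some $y\in Y$. By (M1), after transposing if necessary, we have $(y_1,v_2)\in M$. Hence $e=(y_1,w_2)$ lies in $M$, and $v\to e$ by (M2). Since $e<w$, minimality gives $e\notin Y$. So $u\to e$ for some $u\in X$. If $u_1\ge w_1$, then $w\in[e,u]$, so $u\to w$. If $u_1<w_1$, then $(u_1,y_2)\in[y,w']$ and $(y_1,u_2)\in[e,u]$, so $u\to y$. Either case gives an arrow from $X$ to $Y$, which is impossible. This proves \eqref{eq:recover}.

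By \eqref{eq:recover}, the map is injective, and every point compatible with all of $T(X)$ belongs to $T(X)$. So $T(X)$ is a tree. Conversely, a tree $T$ is contained in $T(X)$ for $X={}^\perp((T^-)^\perp)$, and therefore equals it. Thus the map is a bijection.

Let $T=T(X)$ and $T'=T(X')$. If a rotation takes $T$ to $T'$, then there is no arrow from $T^-$ to $(T')^+$. By \eqref{eq:recover} we get $T^-\subseteq X'$, hence $Y'\subseteq Y$, hence $X\subseteq X'$.

Conversely, let $X\lessdot X'$, with $z$ as in Lemma~\ref{lem:cover}. Every $p\in T\setminus T'$ has $p^+\in Y\setminus Y'$, so $z\to p^+$. Suppose that $T\setminus T'$ contains two points $p$ and $q$. After transposing or exchanging them, we may assume $p^+_1<q^+_1$. The box $e=(q_1^-,z_2)$ lies in $[p^+,z]$, so $e\to p^+$ and $e\notin X$. As $e<z$, Lemma~\ref{lem:cover} shows that $e\notin X'$. So $e\to y$ for some $y\in Y'$. If $y_2\le q_2^-$, then $q^-\in[y,e]\subseteq M$, so $q^-\in X$ and $q^-\to y$. If $y_2\ge q_2^+$, then $(y_1,z_2)\in[y,e]$ and $(z_1,y_2)\in[q^+,z]$, so $z\to y$. Either case gives an arrow from $X'$ to $Y'$, which is impossible. Therefore $T\setminus T'$ is a single point $p$. Dually, $T'\setminus T$ is a single point $r$, and $r^-\to z\to p^+$. So a rotation takes $T$ to $T'$.
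\end{proof}

\subsection{The edge labeling and rowmotion}

We now identify $\Tam(M)$ with the lattice of closed sets. A total order on $M$ is \emph{admissible} if $w$ weakly precedes $v$ whenever $v\to w$.

\begin{theorem}\label{thm:boxes}
The join-irreducibles of $\Tam(M)$ can be identified with the boxes of $M$ in such a way that the following hold.
\begin{enumerate}
\item The lattice is extremal, and the label sequences of its longest chains are the admissible orders.
\item The map $\cD$ is a bijection onto the independent sets of $G_M$. In particular, $G_M$ is the Galois graph.
\item Toggling the boxes in an admissible order takes $\cD(X)$ to $\cD(\Row(X))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J_z$ be the least closed set containing $z$. It determines $z$, which is the greatest box of $M$ outside $J_z^\perp=\{z\}^\perp$. Let $X\lessdot X'$ with $X'\cap Y=\{z\}$. Then $X\vee J_z=X'$. If also $X\vee X''=X'$, then Lemma~\ref{lem:cover} gives $\emptyset\ne X''\cap Y\subseteq\{z\}$, so $J_z\subseteq X''$. Hence the canonical label of the cover is $J_z$, which we identify with $z$.

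(1) An initial segment $X$ of an admissible order is closed, with $Y=M\setminus X$. These segments form a chain of length $|M|$ on which every box occurs as a label. Conversely, along any chain of length $|M|$, each step adds one box to $X$ and removes one from $Y$. So $Y=M\setminus X$ throughout, and the order of the labels is admissible.

(2) Let $X_0$ and $X_1$ be distinct lower covers of $X$, with labels $z_0$ and $z_1$. By Lemma~\ref{lem:cover}, we have $\emptyset\ne X_0\cap Y_1\subseteq\{z_1\}$, so $z_1\in X_0\subseteq{}^\perp\{z_0\}$. Thus $\cD(X)$ is independent. The least closed set containing $\cD(X)$ is contained in $X$ but in none of its lower covers, so it equals $X$. The dual statements hold for $\cU(X)$. Hence both sets are independent, and
\begin{equation}\label{eq:DU}
Y=\cD(X)^\perp,\qquad X={}^\perp\cU(X).
\end{equation}
In particular $\cD$ is injective.

Now let $D$ be independent, and let $X$ be the least closed set containing it. For $d\in D$, choose a lower cover $X_0$ of $X$ that contains $X\cap{}^\perp\{d\}$, and let $z$ be its label. Since $z\in X\setminus X_0$, we have $z\to d$. Since $X_0$ contains $D\setminus\{d\}$, it does not contain $d$, so $d\to z$. Hence $d=z$, and $D\subseteq\cD(X)$. Each element of $\cD(X)$ lies outside $Y=D^\perp$ and so receives an arrow from $D$. As $\cD(X)$ is independent, it equals $D$.

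(3) By \eqref{eq:DU} and the independence of $\cU(X)$, a box $v$ lies in $\cU(X)$ if and only if it receives no arrow from $\cD(X)$ and sends no arrow to $\cU(X)\setminus\{v\}$. By induction along the admissible order, this is exactly the condition for $v$ to be present after it has been toggled. So the toggles take $\cD(X)$ to $\cU(X)$.
\end{proof}

We write $\cP_M=\cP_{G_M}$. The maps $\rho_M$ and $\rho\PL_M$ are thus the products of the toggles of $G_M$ in an admissible order. The choice of order is immaterial, because nonadjacent toggles commute. A clique of $G_M$ is a chain whose two ends span a rectangle in $M$. So the maximal cliques are the \emph{paths} (sequences of boxes with unit north and east steps) that join the southwest and northeast corners of a maximal rectangle of $M$.

\begin{example}\label{ex:distributive}
Suppose that the rows of $M$ are aligned on the right and its columns are aligned at the top. Then $v\to w$ for all $w\le v$ in $M$. So $G_M$ is the comparability graph of the poset $M$, and $\Tam(M)$ is its lattice of order ideals.
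\end{example}

\section{The rowmotion-intertwining bijection}\label{sec:phi}

We work with birational rowmotion, and we descend to the other two levels in Section~\ref{sec:complete}.

\subsection{The map \texorpdfstring{$\varphi$}{phi}}

Choose a row of $M$ whose right endpoint belongs to no shorter row. Translate $M$ so that this row is the interval $[n]$ and the rows containing it are rows $1,\dots,m$. These rows form a moon polyomino $M\md$. It consists of the rectangle $R=[m]\times[n]$ and of parts $M\lft$ and $M\rgt$ on either side. The rows above and below $M\md$ form parts $M\up$ and $M\down$, which lie in columns $1,\dots,n-1$.

Moving $M\up$ and $M\down$ one unit to the right gives a moon polyomino $\wt M$. As a shape, it is obtained from $M$ by permuting columns $1,\dots,n$ cyclically. We call this operation a \emph{horizontal slide}, and we call its transpose a \emph{vertical slide}.

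\begin{lemma}\label{lem:connect}
Any two equivalent moon polyominoes are connected by slides and inverse slides.
\end{lemma}

\begin{proof}
If the rows are not aligned on the right, perform the horizontal slide given by a shortest row that reaches the last column. Repeating this aligns all rows on the right. Vertical slides then align the columns at the top. They only permute rows, so the rows stay aligned. The final shape depends only on the multiset of row lengths.
\end{proof}

For a horizontal slide, define $\varphi\colon\RR_{>0}^M\to\RR_{>0}^{\wt M}$ by
\[
\varphi(x)|_{M\md}=\rho_{M\md}\bigl(x|_{M\md}\bigr),
\qquad
\varphi(x)_{i,j+1}=x_{ij}\quad\text{for }(i,j)\in M\up\cup M\down.
\]
Here $\rho_{M\md}$ uses the toggles of the graph $G_{M\md}$, and not those of $G_M$. Clearly $\varphi$ is a bijection, and both $\varphi$ and $\varphi^{-1}$ are subtraction-free.

\begin{theorem}\label{thm:intertwine}
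The map $\varphi$ satisfies $\rho_{\wt M}\circ\varphi=\varphi\circ\rho_M$.
\end{theorem}

\begin{example}\label{ex:plus}
Let $M$ consist of a row of boxes $1,2,3$, a box $s$ below $2$, and a box $t$ above $2$. In $\wt M$, the boxes $s$ and $t$ lie in the column of $3$. On independent sets, $\varphi$ leaves $s$ and $t$ alone and acts on the row by $\emptyset\mapsto1\mapsto2\mapsto3\mapsto\emptyset$. It matches the rowmotion orbits as follows:
\[
(\emptyset,\,s1,\,2,\,3t)\mapsto(1,\,s2,\,3,\,t),\qquad
(1,\,s3,\,t)\mapsto(2,\,s,\,1t),\qquad
(s,\,1t,\,3)\mapsto(s1,\,2t,\,\emptyset).
\]
The two orbits of $\emptyset$ have different sizes. So no intertwining bijection can preserve the sum of the labels pointwise, as the bijections of \cite{Rubey,JLmoon} do.
\end{example}

\subsection{Proof of Theorem~\ref{thm:intertwine}}\label{sec:proof}

We first describe how $R$ interacts with the rest of $M$. For $u,v\in R$, let $Z_x(u,v)$ be the sum of $x^C$ over all paths $C$ from $u$ to $v$. Define upper triangular matrices $H(x)$ and $V(x)$, of sizes $m$ and $n$, by
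\[H(x)_{st}=Z_x\bigl((s,1),(t,n)\bigr),\qquad V(x)_{st}=Z_x\bigl((1,s),(m,t)\bigr).\]

A maximal rectangle of $M$ is determined by its set of columns, which is one of the rows of $M$. Call the rectangle \emph{wide} if this set contains $[n]$, and \emph{tall} otherwise. The wide rectangles are exactly the maximal rectangles of $M\md$. The slide fixes them and translates the tall ones.

A maximal clique $C$ splits into a part $C^-$ before $R$, a path in $R$, and a part $C^+$ after $R$. If $C$ comes from a wide rectangle, the middle path runs from some $(s,1)$ to some $(t,n)$. If it comes from a tall rectangle, the middle path runs from some $(1,s)$ to some $(m,t)$ with $t<n$. In both cases the middle path can be replaced by any path with the same ends. For given $s$ and $t$, let $A_{ts}$ be the sum of $c^{-1}x^{C^+}x^{C^-}$ over the distinct pairs $(C^-,C^+)$ that occur in the wide case. Define $B_{ts}$ in the same way in the tall case. Then
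\begin{equation}\label{eq:cliques}
c^{-1}\sum_Cx^C=\sum_{s\le t}H(x)_{st}A_{ts}+\sum_{s\le t}V(x)_{st}B_{ts}.
\end{equation}
The matrix $A$ depends only on the labels in $M\lft\cup M\rgt$, and $B$ depends only on those in $M\up\cup M\down$. Furthermore,
\begin{equation}\label{eq:AB}
\text{$A$ and $B$ are nonnegative and lower triangular, $A_{m1}>0$, and the last row of $B$ is zero.}
\end{equation}
For $M\md$, formula \eqref{eq:cliques} holds with $0$ in place of $B$. For $\wt M$, it holds with $\wt B$ in place of $B$, where $\wt B_{t+1,s+1}=B_{ts}$ and the first row and column of $\wt B$ are zero.

From here through Proposition~\ref{prop:factor}, we consider only labelings of $R$, and $A$ and $B$ are arbitrary matrices satisfying \eqref{eq:AB}. For $K\in\{0,B,\wt B\}$, let $\rho_{A,K}$ be the bijection of $\RR_{>0}^R$ that toggles the boxes of $R$ in increasing order, with the clique sums given by $A$ and $K$ as in \eqref{eq:cliques}. Thus $x'=\rho_{A,K}(x)$ if and only if, for all $v\in R$,
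\begin{equation}\label{eq:row}
\sum_{s\le t}Z_x\bigl(v,(t,n)\bigr)A_{ts}Z_{x'}\bigl((s,1),v\bigr)
+\sum_{s\le t}Z_x\bigl(v,(m,t)\bigr)K_{ts}Z_{x'}\bigl((1,s),v\bigr)=1.
\end{equation}
We will show that $\rho_{A,B}$ and $\rho_{A,\wt B}$ are products of the same two maps, taken in opposite orders.

\begin{lemma}\label{lem:shift}
Let $x'=\rho_{A,K}(x)$, and write $H,V$ and $H',V'$ for the matrices of $x$ and $x'$. For all $p<q$,
\begin{align}
H'_{p+1,q}+\sum_{k=p+1}^{q}(HA)_{pk}H'_{kq}&=H_{p,q-1}+\sum_{k=p}^{q-1}H_{pk}(AH')_{kq},\label{eq:H}\\
V'_{p+1,q}+\sum_{k=p+1}^{q}(VK)_{pk}V'_{kq}&=V_{p,q-1}+\sum_{k=p}^{q-1}V_{pk}(KV')_{kq}.\label{eq:V}
\end{align}
In particular,
\begin{equation}\label{eq:chainshift}
V(\rho_{A,0}(x))_{s+1,t+1}=V(x)_{st}\qquad\text{for }s,t\in[n-1].
\end{equation}
\end{lemma}

\begin{proof}
We derive \eqref{eq:H} from \eqref{eq:row} using only that $A$ and $K$ are lower triangular. Then \eqref{eq:V} follows by transposing $R$, and \eqref{eq:chainshift} is the case $K=0$.

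Let $e_1,\dots,e_n$ be the standard column vectors, and let $\Lambda$ be the $n\times n$ matrix with ones on the superdiagonal and zeros elsewhere. Put
\[F_i=F_i(x)=\bigl(\diag(x_{i1}^{-1},\dots,x_{in}^{-1})-\Lambda\bigr)^{-1},\qquad F_{[s,t]}=F_s\cdots F_t,\]
with empty products equal to $I$. Define $F'_i$ and $F'_{[s,t]}$ similarly from $x'$. Since $(F_i)_{jk}=x_{ij}\cdots x_{ik}$ for $j\le k$, we have $(F_{[s,t]})_{jk}=Z_x((s,j),(t,k))$ for $s\le t$. In particular, $H_{st}=e_1^TF_{[s,t]}e_n$ and $V=F_{[1,m]}$. Equation \eqref{eq:row} says that the diagonal entries of
\[\Gamma_i=\sum_{s\le i\le t}F_{[i,t]}e_nA_{ts}e_1^TF'_{[s,i]}+F_{[i,m]}KF'_{[1,i]}\]
are all $1$, for each $i\in[m]$.

Let $\xi_i=\sum_{s\le i}A_{is}e_1^TF'_{[s,i]}$ and $\eta_i=\sum_{t\ge i}F_{[i,t]}e_nA_{ti}$. The products $F_i^{-1}\Gamma_i$ and $\Gamma_{i+1}(F'_{i+1})^{-1}$ have the same term involving $K$ and the same terms with $s\le i<t$. Hence
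\[F_i^{-1}\Gamma_i+\eta_{i+1}e_1^T=\Gamma_{i+1}(F'_{i+1})^{-1}+e_n\xi_i.\]
This identity remains true if each $\Gamma_i$ is replaced by its lower triangular part $g_i$, diagonal included. Indeed, the entries on and below the diagonal do not change. Above the diagonal both sides become $-\Lambda$, because $g_i$ and $g_{i+1}$ are unitriangular. Multiplying by $F_i$ on the left and by $F'_{i+1}$ on the right gives
\[g_iF'_{i+1}+F_i\eta_{i+1}e_1^TF'_{i+1}=F_ig_{i+1}+F_ie_n\xi_iF'_{i+1}.\]
For $p\le i\le q$, let $f_i=e_1^TF_{[p,i-1]}\,g_i\,F'_{[i+1,q]}e_n$. For $p\le i<q$, multiply the last identity by $e_1^TF_{[p,i-1]}$ on the left and by $F'_{[i+2,q]}e_n$ on the right. The result is
\[f_i+(HA)_{p,i+1}H'_{i+1,q}=f_{i+1}+H_{pi}(AH')_{iq}.\]
Since $e_1^Tg_p=e_1^T$ and $g_qe_n=e_n$, we have $f_p=H'_{p+1,q}$ and $f_q=H_{p,q-1}$. Summing over $i$ gives \eqref{eq:H}.
\end{proof}

\begin{lemma}\label{lem:sameH}
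We have $H\circ\rho_{A,B}=H\circ\rho_{A,0}$ and $H\circ\rho_{A,\wt B}^{-1}=H\circ\rho_{A,0}^{-1}$.
\end{lemma}

\begin{proof}
Let $x'=\rho_{A,B}(x)$ and fix $q\in[m]$. The last row of $B$ is zero, so \eqref{eq:row} at $v=(q,n)$ reads
\[\sum_{s\le q\le t}x_{qn}\cdots x_{tn}\,A_{ts}H'_{sq}=1.\]
Together with \eqref{eq:H} for $p=1,\dots,q-1$, this gives $q$ linear equations for $H'_{1q},\dots,H'_{qq}$. Their coefficients and constant terms depend only on $x$ and $A$. If $A_{m1}$ is the only nonzero entry of $A$, then the sums in \eqref{eq:H} vanish and the system is nonsingular. So it is nonsingular for generic $A$, and then $H'$ does not depend on $B$. The first identity follows for all $A$ by continuity.

Now let $x'=\rho_{A,\wt B}(x)$ and fix $p\in[m]$. The first column of $\wt B$ is zero, so \eqref{eq:row} at $v=(p,1)$ reads
\[\sum_{s\le p\le t}H_{pt}A_{ts}\,x'_{s1}\cdots x'_{p1}=1.\]
In the same way, this equation and \eqref{eq:H} for $q=p+1,\dots,m$ generically determine $H_{pp},\dots,H_{pm}$ from $x'$ and $A$ alone.
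\end{proof}

The next lemma is a weak form of the invertibility of geometric RSK \cite{NY}. We include a direct proof.

\begin{lemma}\label{lem:rank}
Each of the maps $x\mapsto\bigl(H(x),(V(x)_{pq})_{p\le q\le n-1}\bigr)$ and $x\mapsto\bigl(H(x),(V(x)_{pq})_{2\le p\le q}\bigr)$ has injective differential at a generic point.
\end{lemma}

\begin{proof}
Turning $R$ by $180^\circ$ exchanges the two maps, so consider the first. By triangularity, the entries of $H^{-1}$ and the entries $(V^{-1})_{pq}$ with $q\le n-1$ are rational functions of its components. By the Jacobian criterion, it suffices to find $mn$ of these entries that are algebraically independent.

They are polynomials in the variables $d_{ij}=x_{ij}^{-1}$. Give $d_{ij}$ the weight $j-i$. The monomials in the $(p,p+k)$ entry of $V^{-1}=F_m^{-1}\cdots F_1^{-1}$ arise by choosing $-\Lambda$ from $k$ of the factors and the diagonal part from the others. Moving a choice of $-\Lambda$ one factor to the left replaces some $d_{ij}$ by $d_{i-1,j+1}$. So there is a unique monomial of greatest weight, and it takes $-\Lambda$ from the first $k$ factors. The same reasoning applies to $H^{-1}$, with the last $k$ factors. In this way we obtain the leading monomials
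\[d_{1j}\cdots d_{ij}\quad(i+j\ge m+1,\ j<n)\qquad\text{and}\qquad d_{ij}\cdots d_{in}\quad(i+j\le m+1).\]
These generate the group of all Laurent monomials. Indeed, the second family gives every $d_{ij}$ with $i+j\le m$. The first family then gives the other $d_{ij}$ with $j<n$, by induction on $i$. Finally, the products $d_{i1}\cdots d_{in}$ give the $d_{in}$. So some $mn$ of our polynomials have multiplicatively independent leading monomials, and these polynomials are algebraically independent.
\end{proof}

Put $\widehat B=\Lambda^TB$. This matrix is strictly lower triangular, and $\widehat B_{t+1,s}=B_{ts}=\wt B_{t+1,s+1}$. For labelings $y,z$ of $R$ and $1\le p\le q\le n$, consider the equation
\begin{equation}\label{eq:star}
V(z)_{pq}+\sum_{k=p}^q\bigl(V(y)\widehat B\bigr)_{pk}V(z)_{kq}
=V(y)_{pq}+\sum_{k=p}^qV(y)_{pk}\bigl(\widehat BV(z)\bigr)_{kq}.
\end{equation}

\begin{lemma}\label{lem:gauge}
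There is a rational map $(y,B)\mapsto z=\sigma_B(y)$ such that $H(z)=H(y)$ and \eqref{eq:star} holds for all $p\le q$. For every positive $y$ it is regular at $(y,0)$, and $\sigma_0(y)=y$.
\end{lemma}

\begin{proof}
Write $[\,\cdot\,]_-$ for the strictly lower triangular part of a matrix and $[\,\cdot\,]_+$ for the remaining part. Let $u_0=I-[V(y)\widehat B]_-$. For $i=1,\dots,m$ in turn, factor
\[F_i(y)^{-1}u_{i-1}=u_iU_i\]
with $u_i$ lower unitriangular and $U_i$ upper triangular. At $B=0$ we have $u_i=I$, and the factors are rational functions that are regular there. Multiplying by a lower unitriangular matrix, on either side, preserves the property of agreeing with $-\Lambda$ above the diagonal. Hence $U_i=F_i(z)^{-1}$ for a unique labeling $z$, and
\[F_i(z)=u_{i-1}^{-1}F_i(y)u_i.\]
It follows that $H(z)_{st}=e_1^Tu_{s-1}^{-1}F_s(y)\cdots F_t(y)u_te_n=H(y)_{st}$ for $s\le t$, and that $u_0V(z)=V(y)u_m$.

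The matrix $u_0+V(y)\widehat B$ is upper triangular. Hence so is
\[V(y)^{-1}\bigl(u_0+V(y)\widehat B\bigr)V(z)=u_m+\widehat BV(z),\]
which shows that $u_m=I-[\widehat BV(z)]_-$. The last display therefore becomes
\[\bigl(I+[V(y)\widehat B]_+\bigr)V(z)=V(y)\bigl(I+[\widehat BV(z)]_+\bigr).\]
Its $(p,q)$ entry is \eqref{eq:star}.
\end{proof}

The essential feature of $\sigma_B$ is that it does not involve $A$.

\begin{proposition}\label{prop:factor}
For all $A$ and $B$ satisfying \eqref{eq:AB},
\[\rho_{A,B}=\sigma_B\circ\rho_{A,0}\qquad\text{and}\qquad\rho_{A,\wt B}=\rho_{A,0}\circ\sigma_B.\]
In particular, $\sigma_B$ is defined on all of $\RR_{>0}^R$ and is a bijection of this set.
\end{proposition}

\begin{proof}
Fix $A$ and a generic positive $y$. Let $x=\rho_{A,0}^{-1}(y)$ and $z=\rho_{A,B}(x)$. Then $H(z)=H(y)$ by Lemma~\ref{lem:sameH}. For $2\le p\le q$, apply \eqref{eq:V} to the pair $(x,z)$, with $K=B$ and indices $(p-1,q)$. By \eqref{eq:chainshift}, and because the last row of $B$ is zero,
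\[V(x)_{p-1,k}=V(y)_{p,k+1}\quad(k<n),\qquad (V(x)B)_{p-1,k}=(V(y)\widehat B)_{pk}.\]
Also $(BV(z))_{kq}=(\widehat BV(z))_{k+1,q}$. These substitutions turn \eqref{eq:V} into \eqref{eq:star}. So $z$ satisfies \eqref{eq:star} whenever $p\ge2$.

Let $\Psi_{pq}(z,B)$ be the left side of \eqref{eq:star} minus the right side, so that $\Psi_{pq}(z,0)=V(z)_{pq}-V(y)_{pq}$. By Lemma~\ref{lem:rank}, the map
\[(z,B)\longmapsto\bigl(H(z),\,(\Psi_{pq}(z,B))_{2\le p\le q},\,B\bigr)\]
has injective differential at $(y,0)$. It is therefore injective near that point. The labelings $\rho_{A,B}(\rho_{A,0}^{-1}(y))$ and $\sigma_B(y)$ both tend to $y$ as $B\to0$, and both give the value $(H(y),0,B)$. So they agree for all small nonnegative $B$. They are rational functions of $(y,B)$ and $y$ was generic, so they agree identically. This proves the first formula.

For the second formula, let $y'=\rho_{A,\wt B}(y)$ and $z=\rho_{A,0}^{-1}(y')$. Again $H(z)=H(y)$ by Lemma~\ref{lem:sameH}. For $p\le q\le n-1$, apply \eqref{eq:V} to the pair $(y,y')$, with $K=\wt B$ and indices $(p,q+1)$. Using \eqref{eq:chainshift}, for $p\le k\le q$ we have
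\[V(y')_{k+1,q+1}=V(z)_{kq},\quad (V(y)\wt B)_{p,k+1}=(V(y)\widehat B)_{pk},\quad (\wt BV(y'))_{k,q+1}=(\widehat BV(z))_{kq}.\]
So $z$ satisfies \eqref{eq:star} whenever $q\le n-1$. The same injectivity argument, now with the other map in Lemma~\ref{lem:rank}, gives $z=\sigma_B(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intertwine}]
Identify each box of $M\up\cup M\down$ with its translate in $\wt M$, so that all maps act on $\RR_{>0}^M$. For each part of $M$, write $\tau\down$, $\tau\lft$, $\tau^R$, and so on for the product of the toggles of $G_M$ in that part, in increasing order. Use tildes for the toggles of $G_{\wt M}$. Then
\[\rho_M=\tau\up\circ\tau\md\circ\tau\down,\qquad \tau\md=\tau\rgt\circ\tau^R\circ\tau\lft,\]
and likewise for $\wt M$. The boxes of $M\lft\cup M\rgt$ lie only in wide rectangles, so their toggles are the same for $M$, $\wt M$, and $M\md$.

Let $\pi$ and $\sigma$ be the maps that apply $\rho_{A,0}$ and $\sigma_B$ to the labels in $R$, where $A$ and $B$ are computed from the current labels outside $R$. Then $\varphi=\tau\rgt\circ\pi\circ\tau\lft$. Proposition~\ref{prop:factor} says that $\tau^R=\sigma\circ\pi$ and $\wt\tau^R=\pi\circ\sigma$. By \eqref{eq:cliques}, a toggle in $M\lft\cup M\rgt$ depends on the labels in $R$ only through $H$, which $\sigma$ preserves. Such a toggle also leaves $B$ unchanged. Hence $\sigma$ commutes with $\tau\lft$ and $\tau\rgt$, and
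\begin{equation}\label{eq:mid}
\tau\md=\sigma\circ\varphi,\qquad\wt\tau\md=\varphi\circ\sigma.
\end{equation}
Therefore $\wt\tau\md\circ\varphi=\varphi\circ\tau\md$.

Finally, let $v\in M\up\cup M\down$. By \eqref{eq:cliques}, the toggle $\tau_v$ depends on the labels in $M\md$ only through the entries $V_{st}$ with $s,t\le n-1$. The toggle $\wt\tau_v$ is given by the same formula in the entries $V_{s+1,t+1}$. Since $\tau\lft$ and $\tau\rgt$ fix the labels in $R$, equation \eqref{eq:chainshift} gives $V(\varphi(x))_{s+1,t+1}=V(x)_{st}$. Moreover, $\varphi$ neither uses nor changes the labels outside $M\md$. Hence $\wt\tau_v\circ\varphi=\varphi\circ\tau_v$. So $\varphi$ intertwines each of the three factors of rowmotion.
\end{proof}

\subsection{The row and column statistics}

The cyclic permutation of columns matches each row or column $Q$ of $M$ with a row or column $\wt Q$ of $\wt M$. Here we regard both as sets of boxes.

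\begin{proposition}\label{prop:stats}
For each row or column $Q$ of $M$ there is a Laurent monomial $h$ such that
\begin{equation}\label{eq:cobound}
\varphi(x)^{\wt Q}=x^Q\cdot\frac{h(\rho_M(x))}{h(x)}.
\end{equation}
\end{proposition}

\begin{proof}
The labelings $\varphi(\tau\down(x))$ and $\varphi(x)$ agree on $M\md$. So by \eqref{eq:mid}, the restriction of $\rho_M(x)$ to $M\md$ is obtained from that of $\varphi(x)$ by applying some $\sigma_B$. This map changes only labels in $R$, and it preserves their row products $H_{ii}$. Hence $\varphi(x)^{\wt Q}=\rho_M(x)^Q$ if $Q$ is a row that meets $R$ or a column that misses $R$. In these cases take $h(x)=x^Q$.

If $Q$ is a row that misses $R$, take $h=1$. The same choice works for columns $1,\dots,n-1$ by \eqref{eq:chainshift}, because $V_{jj}$ is the product of the labels in column $j$ of $R$. The product over the remaining column is the product over all rows divided by the product over the other columns, so this case follows from the rest.
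\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Transposition preserves the arrows, so the results above apply to vertical slides as well. Connect $M_1$ to $M_2$ as in Lemma~\ref{lem:connect}, and let $\Phi$ be the corresponding composition of maps $\varphi^{\pm1}$. Theorem~\ref{thm:intertwine} gives (3).

For (2), first consider one horizontal slide. The tropicalization $\varphi\PL\colon\RR^M\to\RR^{\wt M}$ is a product of piecewise-linear toggles followed by a relabeling of coordinates. So it is a homeomorphism, and it restricts to a bijection on the points with coordinates in $\frac1k\ZZ$. Theorem~\ref{thm:intertwine} is a subtraction-free identity in $x$ and $c$, so $\varphi\PL$ intertwines piecewise-linear rowmotion.

A point $x$ lies in $\cP_M$ if and only if the following conditions hold:
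\begin{itemize}
\item its restriction to $M\md$ lies in $\cP_{M\md}$;
\item its other coordinates are nonnegative;
\item its sum over each maximal clique from a tall rectangle is at most $1$.
\end{itemize}
Each condition holds for $x$ if and only if it holds for $\varphi\PL(x)$. This is clear for the first two. The third is a bound on the tropicalization of $c\sum V(x)_{st}B_{ts}$, and this expression equals $c\sum V(\varphi(x))_{st}\wt B_{ts}$ by \eqref{eq:chainshift}. Thus $\varphi\PL(\cP_M)=\cP_{\wt M}$.

Multiplying \eqref{eq:cobound} over all rows and tropicalizing, we get a linear function $g$ with
\[\Sum(\varphi\PL(x))-\Sum(x)=g(\rho_M\PL(x))-g(x).\]
Along an orbit the right side telescopes. Its partial sums are uniformly bounded because $\cP_M$ is compact, and its sum over a finite orbit is zero. These properties pass to inverses and compositions of intertwining maps, which proves (2).

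Now take $k=1$. By Theorem~\ref{thm:boxes}, the map $\cD$ identifies $\Tam(M_i)$ with the lattice points of $\cP_{M_i}$. It turns $\Row$ into $\rho_{M_i}\PL$ and $\ddeg$ into $\Sum$. This proves (1).
\end{proof}

\subsection{Noncommuting labels}

Following Joseph and Roby \cite{JR}, up to the order of multiplication, one can label the boxes by real $d\times d$ matrices. Form each product $x^C$ in increasing order, and define the toggle at $v$ by
\[x_v\longmapsto c\Bigl(\sum_{C\ni v}x^{\{u\in C\,:\,u\ge v\}}\,x^{\{u\in C\,:\,u<v\}}\Bigr)^{-1}.\]
This map is birational. Both it and its inverse are regular at the labelings by positive scalar matrices, and they preserve the set of such labelings.

\begin{theorem}\label{thm:matrix}
For every $d\ge1$, the rowmotion maps on $d\times d$ matrix labelings of equivalent moon polyominoes are birationally conjugate.
\end{theorem}

\begin{proof}
Read the matrices in Section~\ref{sec:proof} as matrices of $d\times d$ blocks, and replace positivity by genericity. The splitting of cliques still gives \eqref{eq:row}, with the factors in the order written. It also shows that the toggles outside $R$ depend on the labels in $R$ only through $H$ or $V$, as before. The computations in Lemmas~\ref{lem:shift}, \ref{lem:sameH}, and \ref{lem:gauge} and in Proposition~\ref{prop:factor} never interchange two factors.

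It remains to check the two nondegeneracy statements, namely the nonsingularity of the systems in Lemma~\ref{lem:sameH} and the injectivity of the differentials in Lemma~\ref{lem:rank}. At scalar data, each of these linear maps is its $d=1$ version tensored with the identity on $d\times d$ matrices. So both statements hold on an open neighborhood of a generic positive scalar point. This suffices to prove Proposition~\ref{prop:factor} as an identity of rational maps, and Theorem~\ref{thm:intertwine} follows as before. Now apply Lemma~\ref{lem:connect}.
\end{proof}

\section{Rational Tamari lattices}\label{sec:rational}

Fix coprime integers $1<a<b$. An \emph{$(a,b)$-rational Dyck path} is a word $w$ with $a$ letters $N$ and $b$ letters $E$ whose heights $h_0,\dots,h_{a+b}$ are nonnegative. Here $h_0=0$, a letter $N$ raises the height by $b$, and a letter $E$ lowers it by $a$. We draw the letters as north and east steps. The boxes above the lowest such path, within its bounding rectangle, form a partition shape $\lambda_{a,b}$. The \emph{rational Tamari lattice} is $\Tam(\lambda_{a,b})$. For $b=a+1$ the shape is the staircase $(a-1,\dots,1)$, and we recover the classical Tamari lattice.

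\subsection{Periodicity}

The following result contains the conjecture of Williams reported in \cite[\S6.5]{ABC}.

\begin{corollary}\label{cor:order}
If $M$ is equivalent to the staircase $(a-1,\dots,1)$, then the orders of $\rho_M$ and $\rho_M\PL$ divide $2a$. In particular, this holds for the classical Tamari lattice.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we may take $M$ as in Example~\ref{ex:distributive}. Then $M$ is the root poset of type $A_{a-1}$, and $\rho_M$ is its birational antichain rowmotion. For every poset, this map is conjugate to the birational rowmotion of Einstein and Propp by the transfer map \cite{JR}. Grinberg and Roby \cite{GR} proved that on this root poset the latter has order dividing $2a$. The piecewise-linear statement follows by tropicalization.
\end{proof}

\subsection{Homomesy}

By Theorem~\ref{thm:main}(1) and Example~\ref{ex:distributive}, it suffices to prove Theorem~\ref{thm:homomesy} for the distributive lattice of rational Dyck paths. We view a path as the order ideal formed by the boxes of $\lambda_{a,b}$ below it.

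Put $n=a+b-1$. For $i\in[n]$, let $t_i$ exchange letters $i$ and $i+1$ of a path if the result is a rational Dyck path, and do nothing otherwise. \emph{Promotion} is the map $\partial=t_n\circ\cdots\circ t_1$. The next lemma tracks one statistic through the conjugacy argument of Striker and Williams \cite{SW}; compare the recombination map of \cite{EP}.

\begin{lemma}\label{lem:recombine}
There is a size-preserving bijection $O\mapsto O'$ from rowmotion orbits to promotion orbits such that $\sum_{w\in O}\ddeg(w)=\sum_{w\in O'}|\partial w\setminus w|$.
\end{lemma}

\begin{proof}
The boxes that rowmotion adds to an order ideal $w$ are the minimal elements of its complement. So $|\Row(w)\setminus w|=\udeg(w)=\ddeg(\Row(w))$. Thus both sums count the boxes added during one trip around an orbit.

Let $d_i$ apply the order ideal toggles in the $i$th row of $\lambda_{a,b}$ from the top, going from left to right. Rowmotion applies $d_1,d_2,\dots$ in this order \cite{CF}. Toggles of boxes that do not share a side act independently. Of two boxes that share a side, promotion toggles the left one or the lower one first. So promotion equals the product of the $d_i$ in the reverse order.

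Up to exchanging consecutive factors $d_i,d_j$ with $|i-j|>1$, an ordering of the $d_i$ is an orientation of a path graph. Moving the first factor to the end turns a source into a sink, and such moves connect all orientations of a path graph. An exchange changes neither the product nor the boxes added. Moving the first factor to the end conjugates the product, and it only changes the starting point of the cyclic sequence of toggles performed along each orbit. So both operations preserve the size of each orbit and the number of boxes added along it.
\end{proof}

Write $w=N\,P\,E\,Q$, where the displayed $E$ is the first step that ends at a height less than $b$. Let $\ell$ be the length of $P$, and let $k(w)$ be the number of letters $N$ in $P$. During promotion the initial $N$ moves right through $P$ and is then blocked. After that, the displayed $E$ moves to the end. Hence
\begin{equation}\label{eq:pro}
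\partial w=P\,N\,Q\,E,\qquad |\partial w\setminus w|=a-1-k(w),
\end{equation}
since one box is added for each $N$ in $Q$.

Give the $a$ letters $N$ distinct names, which they keep in \eqref{eq:pro}. For $v\in[n]$, let $i$ be the largest index with $i<v$ and $h_i<h_v$. It exists because $h_0,\dots,h_n$ are distinct, by coprimality. Step $i+1$ is an $N$, and we let $o_v$ be its name. Put $o(w)=o_1\cdots o_n$. This word encodes the homogeneous noncrossing partition of Armstrong, Rhoades, and Williams, and the rotation property below is due to them \cite[\S5]{ARW}. We prove it in the form that we need.

\begin{lemma}\label{lem:rotate}
We have $o(\partial w)=o_2\cdots o_no_1$. The second occurrence of $o_1$ in $o(w)$ is at position $\ell+2$. Exactly $k(w)$ names occur in $o_2\cdots o_{\ell+1}$, and none of them occurs elsewhere in $o(w)$.
\end{lemma}

\begin{proof}
We have $0<b-a\le h_{\ell+2}<b$, so $\ell+2\le n$. The heights of $\partial w$ are $h'_i=h_{i+1}-b$ for $0\le i\le\ell$, and $h'_i=h_{i+1}+a$ for $\ell<i\le n$. In particular, $h'_\ell<a\le h'_i$ for $\ell<i\le n$. Write $o(\partial w)=o'_1\cdots o'_n$, and consider $2\le v\le n$.

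If $v\le\ell+1$, then $h_1<h_v$. So $o_v$ names a letter of $P$, and $o'_{v-1}=o_v$. If $v\ge\ell+2$ and $h_i<h_v$ for some $i$ with $\ell+2\le i<v$, then $o_v$ names a letter of $Q$, and again $o'_{v-1}=o_v$. In the remaining case, which includes $v=\ell+2$, we have $h_v\le h_{\ell+2}<b$. Then $o_v$ names the initial $N$ of $w$, and $o'_{v-1}$ names step $\ell+1$ of $\partial w$. These are the same letter. Since $h'_n=a$, the name $o'_n$ is also that of step $\ell+1$, so $o'_n=o_1$.

The other claims follow from this case analysis, because an $N$ in position $v$ has the name $o_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homomesy}]
The letters $N$ of $w$ sit at the positions where a name first occurs in $o(w)$. So $o(w)$ determines $w$, and Lemma~\ref{lem:rotate} gives $\partial^nw=w$.

Write $o(w)$ around a circle. The occurrences of a name $\alpha$ cut the circle into \emph{$\alpha$-gaps}. Apply Lemma~\ref{lem:rotate} to $\partial^tw$, for $0\le t<n$. It shows that $k(\partial^tw)$ is the number of names in the $o_{t+1}$-gap that follows position $t+1$, and that these names occur only in that gap. As $t$ varies, each gap of each name is counted once. For fixed $\alpha$, each of the other $a-1$ names lies in exactly one $\alpha$-gap. Hence $\sum_{t=0}^{n-1}k(\partial^tw)=a(a-1)$. By \eqref{eq:pro},
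\[\sum_{t=0}^{n-1}|\partial^{t+1}w\setminus\partial^tw|=n(a-1)-a(a-1)=(a-1)(b-1).\]
Dividing by $n$ and applying Lemma~\ref{lem:recombine} completes the proof.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Dependence on the slides}

The bijections of \cite{Rubey,JLmoon} for different moves commute with one another. Is our map $\Phi$ likewise independent of the sequence of slides used to define it?

\subsection{Infinite orbits}

Do the averages in Remark~\ref{rem:limits} converge at every point of $\cP_M$? By Theorem~\ref{thm:main}, it is enough to decide this for the chain polytopes of partition shapes.

\end{document}
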